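\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{L}}
\newcommand{\lift}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\base}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Oseledets splittings, stability, and strange eigenmodes]{Oseledets splittings, stability, and strange eigenmodes in incompressible random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a spectral theory for Perron--Frobenius cocycles of i.i.d.\ volume-preserving diffeomorphisms that are coexpanding on average. The cocycle is quasi-compact on random Hilbert spaces of distributions, with an explicit bound on its essential spectrum. We show that (i) its exceptional exponents and leading Oseledets spaces are stable under diffusion and Ulam discretisation applied with typical probability, and (ii) for a class of analytic random shear flows, the almost sure decay rate and the strange eigenmodes of the advection--diffusion equation converge as the diffusivity vanishes. The limits are the second Lyapunov exponent and Oseledets space of pure transport.
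\end{abstract}
\maketitle

\section{Introduction}

A family of sets that moves with a random flow and leaks slowly is called \emph{metastable}, or \emph{coherent}. In practice such families are found from the Perron--Frobenius cocycle: one computes the second Oseledets space and cuts the domain along the zero set of a function in it \cite{FLQ10,FLS10}. Froyland and Stancevic \cite{FS11} justified the last step by proving that mass escapes from the two resulting families no faster than the function decays. For random expanding interval maps, this turns each isolated Lyapunov exponent into a bound on an escape rate.

The motivating examples, ocean eddies and stratospheric vortices, are carried by incompressible flows. The Perron--Frobenius operator of a volume-preserving diffeomorphism is an isometry of every $L^p$, so any decay of these norms must be supplied by diffusion or discretisation. This raises two questions. Does the noiseless system have an isolated Lyapunov spectrum and Oseledets spaces? And are these what one observes when the noise is small?

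On the first question, quasi-compactness is known for random expanding maps \cite{FLQ13,GQ14} and for small random perturbations of a fixed hyperbolic map \cite{DFGV20}. Typical random flows have no such structure. For independent diffeomorphisms that are coexpanding on average, DeWitt and Dolgopyat \cite{DD25} proved an essential spectral gap for the \emph{averaged} operator; see also \cite{BFP24,Ben26}, and \cite{JP26} for averaged resonances. Averaged estimates give bounds on almost sure mixing rates \cite{DKK04,BCG23}, including bounds uniform in the diffusivity \cite{BBP21,CIS24}. They do not identify the rate or produce Oseledets spaces.

On the second question, Keller and Liverani \cite{KL99} treated a single map. For cocycles, Gonz\'alez-Tokman and Quas \cite{GQ21} showed that arbitrarily small noise can collapse the spectrum. Stability is known when the Oseledets splitting is hyperbolic \cite{Cri19}, and when the operators themselves receive suitable additive noise \cite{FGQ15,FGQ19}.

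In fluid mechanics the second question goes back to Pierrehumbert \cite{Pie94}, who observed that a randomly stirred scalar settles into a statistically steady pattern, a \emph{strange eigenmode}. Its decay rate is expected to have a finite nonzero limit as the diffusivity $\kappa$ tends to zero \cite{AFOG96,TAO05}. Haynes and Vanneste \cite{HV05} analysed this limit asymptotically for the ensemble-averaged variance. For the almost sure rate even boundedness, the \emph{Batchelor scale conjecture}, is difficult. Hairer \emph{et al.}\ \cite{HPRY24} obtained a bound polynomial in $1/\kappa$ for stochastic Navier--Stokes flows, and Chemnitz and Chemnitz \cite{CC25} and Stacy \cite{Sta26} obtained uniform bounds for white-in-time flows. We know of no earlier proof that the almost sure rate converges for a chaotic random flow.

Our aim is to \emph{construct the Lyapunov spectrum of a noiseless incompressible system and connect it to the decay seen under small noise}.

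In Section \ref{sec:general} we consider an i.i.d.\ cocycle that contracts in mean square on a subspace of finite codimension. Individual operators may expand that subspace strongly. We show that the cocycle is nevertheless quasi-compact on a random Hilbert space. We then prove a stability theorem with no irreducibility or hyperbolicity assumption. If a smoothing operator is applied with probability $z$ at each step, then all exceptional exponents converge in $L^1(dz)$ as the smoothing is removed.

In Section \ref{sec:diffeo} we apply this to random diffeomorphisms. We obtain an almost sure expansion of correlations in Oseledets distributions, down to a threshold $\gamma_*$ given by the derivative cocycle. The stability theorem covers both diffusion and Ulam's method. For the particular value $z=1$ it gives only an upper bound on the exponents.

In Section \ref{sec:shear} we treat the advection--diffusion equation itself, with no auxiliary parameter. For strong alternating random shears in a large periodic box, we prove that the decay rate and the strange eigenmodes converge as $\kappa\to0$. The limiting rate is finite and nonzero, and we compute it to leading order in the size of the box. The limiting eigenmodes are distributions that do not lie in $L^2$.

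\section{Splitting and stability for a general random cocycle}\label{sec:general}

Let $(\Omega,\mathcal F,\mathbb P,\base)$ be a two-sided Bernoulli shift over a standard probability space. The \emph{past} is the $\sigma$-algebra generated by the coordinates $\omega_j$, $j<0$. Let $\p_\omega$ be a uniformly bounded, strongly measurable family of operators on a separable complex Hilbert space $H$, depending only on $\omega_0$. We write
\[
\p^{(n)}_\omega=\p_{\base^{n-1}\omega}\cdots\p_\omega,\qquad
\lambda(\omega,f)=\limsup_{n\to\infty}\frac1n\log\|\p^{(n)}_\omega f\| .
\]
More generally, the \emph{exponent} of a sequence $a_n\ge0$ is $\limsup\frac1n\log a_n$. Statements involving $\omega$ hold almost surely. We fix a Hilbert space $\D$ of test vectors whose inclusion in $H$ is dense and Hilbert--Schmidt.

\begin{definition}
Let $P$ be a finite-rank orthogonal projection. The cocycle is \emph{$\alpha$-contracting off $P$} if
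\begin{equation}\label{eq:ms}
\E\|\p_\omega(I-P)f\|^2\le e^{2\alpha}\|f\|^2\qquad\text{for all } f\in H .
\end{equation}
\end{definition}

\subsection{Relating mean-square contraction to an Oseledets splitting}

\begin{theorem}[Splitting]\label{thm:split}
Suppose that \eqref{eq:ms} holds and let $\beta>\alpha$. There are Hilbert spaces $(H_\omega,\|\cdot\|_\omega)$ with continuous inclusions $\D\subset H_\omega\subset H$, the first dense, such that $\p_\omega:H_\omega\to H_{\base\omega}$ is bounded. There is a sequence $\lambda_1>\lambda_2>\dots>\beta$, possibly finite or empty, which can accumulate only at $\beta$. There are measurable finite-dimensional spaces $E_i(\omega)\subset H_\omega$ and mutually annihilating bounded projections $\pi_i(\omega):H_\omega\to E_i(\omega)$. These have the following properties.
\begin{itemize}
\item[(i)] $\p_\omega E_i(\omega)=E_i(\base\omega)$, and $\lambda(\omega,f)=\lambda_i$ for nonzero $f\in E_i(\omega)$.
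\item[(ii)] For every $b>\beta$ and $f\in H_\omega$,
\[
\Big\|\p^{(n)}_\omega\Big(f-\sum_{\lambda_i\ge b}\pi_i(\omega)f\Big)\Big\|\le C_b(\omega)e^{bn}\|f\|_\omega .
\]
\item[(iii)] For $f\in H_\omega$, the exponents of $\|\p^{(n)}_\omega f\|_{\base^n\omega}$, $\|\p^{(n)}_\omega f\|$ and $\|P\p^{(n)}_\omega f\|$ agree whenever one of them exceeds $\beta$.
\end{itemize}
\end{theorem}

We call the $\lambda_i$ \emph{exceptional exponents}. Let $\mu_1\ge\mu_2\ge\cdots$ list them with multiplicities $\dim E_i$, continued by $\beta$ if the list is finite, and put $S_k=\mu_1+\dots+\mu_k$.

We use the following multiplicative ergodic theorem \cite[Theorem A]{GQ14}. Let $\lift_\omega$ be a strongly measurable cocycle on a separable Hilbert space, with $\log^+\|\lift_\omega\|$ integrable. Let $\beta$ be its index of compactness, that is, the exponent of the essential norm of $\lift^{(n)}_\omega$. Then the exponents $\lambda_i>\beta$ can accumulate only at $\beta$. For each $b>\beta$ there is a measurable equivariant splitting into finite-dimensional spaces $\hat E_i(\omega)$ with $\lambda_i\ge b$, whose nonzero vectors grow at the exact rate $\lambda_i$, and a closed space whose vectors have exponents below $b$. Growth on $\hat E_i$ is uniform, by the classical Oseledets theorem. On the closed space, $\|\lift^{(n)}_\omega\|\le C(\omega)e^{bn}$ by the uniform boundedness principle.

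To apply this we lift $\p$ to $\mathcal H=\ell^2(\Z^+;H)$. Let $S$ be the left shift on $\mathcal H$, let $R_\omega=\p_\omega(I-P)$, and define
\[
J_\omega f=\big(e^{-\beta j}R^{(j)}_\omega f\big)_{j\ge0},\qquad
K_\omega=J_{\base\omega}\p_\omega P,\qquad
\lift_\omega y=e^\beta Sy+K_\omega y_0 .
\]
The norm $\|J_\omega f\|$ is a Lyapunov norm of the classical kind, built from $R$ instead of $\p$. By independence and \eqref{eq:ms}, every past-measurable $g$ satisfies
\begin{equation}\label{eq:J}
\E\|R^{(j)}_\omega g\|^2\le e^{2\alpha j}\E\|g\|^2,\qquad \E\|J_\omega g\|^2\le C\,\E\|g\|^2 .
\end{equation}
Summing over an orthonormal basis of $\D$ shows that $J_\omega:\D\to\mathcal H$ is bounded. Let $\K_\omega$ be the closure of its range. Theorem \ref{thm:split} will follow from the next lemma.

\begin{lemma}\label{lem:lift}
We have $\E\|K_\omega\|^2<\infty$, and $\lift$ has index of compactness $\beta$. Moreover $\lift_\omega J_\omega=J_{\base\omega}\p_\omega$ on $\D$, $\lift_\omega\K_\omega\subset\K_{\base\omega}$, and $\hat E_i(\omega)\subset\K_\omega$ for all $i$.
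\end{lemma}

\begin{proof}
Apply \eqref{eq:J} at $\base\omega$ to $\p_\omega v$, for $v$ in a basis of the range of $P$. This bounds $\E\|K_\omega\|^2$. The operator $\lift^{(n)}_\omega-e^{\beta n}S^n$ has finite rank, and
\begin{equation}\label{eq:iso}
\|\lift^{(n)}_\omega y\|=e^{\beta n}\|y\|\quad\text{if } y_0=\dots=y_{n-1}=0 .
\end{equation}
Hence the index of compactness is $\beta$. The $j$th coordinate of $\lift_\omega J_\omega f$ is $e^{-\beta j}R^{(j)}_{\base\omega}(R_\omega+\p_\omega P)f$, which proves the intertwining relation.

For fixed $g\in H$, approximate $g$ by vectors in $\D$. Then \eqref{eq:J} gives $J_\omega g\in\K_\omega$ almost surely. Both $J_\omega$ and $\K_\omega$ are independent of the past, so by Fubini's theorem the same holds for past-measurable $g$. Thus $J_{\base\omega}\p_\omega f\in\K_{\base\omega}$ for $f$ in any fixed countable set. It follows that $\K_{\base\omega}$ contains both $\lift_\omega\K_\omega$ and the range of $K_\omega$. Consequently
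\[
\operatorname{dist}(\lift_\omega y,\K_{\base\omega})\le e^\beta\operatorname{dist}(y,\K_\omega).
\]
Let $d(\omega)\le1$ be the largest distance from a unit vector of $\hat E_i(\omega)$ to $\K_\omega$. Then
\[
d(\base^n\omega)\le e^{\beta n}\big\|(\lift^{(n)}_\omega|_{\hat E_i(\omega)})^{-1}\big\|\to0 .
\]
Since $\base$ preserves $\mathbb P$, we conclude that $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Every $y\in\K_\omega$ satisfies $y=J_\omega y_0$, since these coordinate identities pass to limits. So $y\mapsto y_0$ identifies $\K_\omega$ with a subspace $H_\omega\subset H$, with norm $\|f\|_\omega=\|J_\omega f\|\ge\|f\|$, and it identifies $\lift_\omega$ with $\p_\omega$. By Lemma \ref{lem:lift} the Oseledets spaces and projections of $\lift$ restrict to $H_\omega$. This gives equivariance and (ii).

The definition of $\lift$ gives the Lasota--Yorke inequality
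\[
\|\p_\omega f\|_{\base\omega}\le e^\beta\|f\|_\omega+\|K_\omega\|\,\|Pf\| ,
\]
and $\|K_{\base^n\omega}\|=O(n)$ by the Borel--Cantelli lemma. Iterating, the first exponent in (iii) is at most the maximum of $\beta$ and the third. As $\|Pf\|\le\|f\|\le\|f\|_\omega$, this proves (iii) and completes (i).
\end{proof}

By the min--max principle and \eqref{eq:iso}, the $k$th singular value of $\lift^{(n)}_\omega$ grows at the rate $\mu_k$. Kingman's theorem therefore gives
\begin{equation}\label{eq:Sk}
S_k=\inf_n\frac1n\E\log\big\|{\textstyle\bigwedge^k}\lift^{(n)}_\omega\big\|,\qquad
\big\|{\textstyle\bigwedge^k}\lift^{(n)}_\omega\big\|\ge e^{k\beta n}.
\end{equation}

\subsection{Stability under smoothing}

Let $D_\eps$ be operators on $H$ such that
\begin{equation}\label{eq:D}
D_\eps\to I\ \text{strongly},\qquad \limsup_{\eps\to0}\|D_\eps\|\le e^\eta,\qquad \alpha+\eta<\beta .
\end{equation}
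Convergence in norm is not assumed. Define
\[
\p^{\eps,z}_\omega=\big((1-z)I+zD_\eps\big)\p_\omega .
\]
When $D_\eps$ is a Markov operator and $z\in[0,1]$, each particle receives the noise $D_\eps$ with probability $z$ at each step. For small $\eps$, Theorem \ref{thm:split} applies to $\p^{\eps,z}$ with the same $P$ and $\beta$, and we write $\mu_j(\eps,z)$ and $S_k(\eps,z)$ accordingly. If $\mu_k>\mu_{k+1}$, let $F_k(\omega)$ be the $k$-dimensional sum of the leading Oseledets spaces.

\begin{theorem}[Stability]\label{thm:stab}
Assume \eqref{eq:ms} and \eqref{eq:D}. For every $k$:
\begin{itemize}
\item[(i)] $\limsup_{\eps\to0}\sup_{z\in[0,1]}S_k(\eps,z)\le S_k$;
\item[(ii)] $\int_0^1|\mu_k(\eps,z)-\mu_k|\,dz\to0$ as $\eps\to0$;
\item[(iii)] if $\mu_k>\mu_{k+1}$, $\eps_l\to0$, $z_l\in[0,1]$ and $S_k(\eps_l,z_l)\to S_k$, then $F_k^{\eps_l,z_l}\to F_k$ in probability, in the Grassmannian of $H$.
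\end{itemize}
In particular, every sequence $\eps_l\to0$ has a subsequence along which all exceptional exponents and all the spaces $F_k$ converge for almost every $z$.
\end{theorem}

The use of subharmonicity in a complex parameter follows Herman \cite{Her83} and Avila \cite{Avi11}. For invertible matrix cocycles, the implication in (iii) is due to Ochs \cite{Och99}.

\begin{proof}
There are $\alpha'<\beta$ and a bounded complex neighbourhood $U$ of $[0,1]$ such that $\p^{\eps,z}$ is $\alpha'$-contracting off $P$ for $z\in U$ and small $\eps$. The $j$th coordinate of $K^{\eps,z}_\omega$ is a polynomial in $z$. Since $P$ has finite rank, it converges in norm to the $j$th coordinate of $K_\omega$ as $\eps\to0$. By \eqref{eq:J}, its squared Hilbert--Schmidt norm has mean at most $Ce^{-2(\beta-\alpha')j}$. Integrate over $U$, and use dominated convergence and Cauchy's estimate. On a smaller connected neighbourhood $U_1$ of $[0,1]$, the lift $\lift^{\eps,z}_\omega$ is then holomorphic in $z$, and
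\begin{equation}\label{eq:conv}
\E\sup_{z\in U_1}\|\lift^{\eps,z}_\omega-\lift_\omega\|^2\to0 .
\end{equation}
Thus the lift converts a strong perturbation into a norm perturbation.

Fix $n$. The logarithm in \eqref{eq:Sk} is bounded below, and by \eqref{eq:conv} it is uniformly integrable. So its perturbed expectation converges to the unperturbed one, uniformly on $U_1$. As $S_k(\eps,0)=S_k$, we obtain
\[
0\le\delta_\eps:=\sup_{U_1}S_k(\eps,\cdot)-S_k\to0 ,
\]
which proves (i). Along $n=2^j$, formula \eqref{eq:Sk} exhibits $S_k(\eps,\cdot)$ as a decreasing limit of subharmonic functions. Hence $v=S_k+\delta_\eps-S_k(\eps,\cdot)$ is nonnegative and superharmonic, with $v(0)=\delta_\eps$. Lemma \ref{lem:harnack} gives $\int_0^1v\,dz\le C\delta_\eps$. Taking differences in $k$ proves (ii).

For (iii), use a superscript $l$ for the perturbed objects. Applying (i) with $k\pm1$ gives $\liminf\mu^l_k\ge\mu_k$ and $\limsup\mu^l_{k+1}\le\mu_{k+1}$, so $F^l_k$ exists for large $l$. Let $\xi$ be a unit $k$-vector representing the lift of $F_k(\omega)$, and put
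\[
B={\textstyle\bigwedge^k}\lift^{(n)}_\omega,\qquad \Delta=\log\big(\|B\|/\|B\xi\|\big)\ge0 .
\]
Birkhoff's theorem gives $\E\log\|B\xi\|=nS_k$, and likewise $\E\log\|B^l\xi^l\|=nS^l_k$. Therefore $\E\Delta=o(n)$, and $\E\Delta^l\to\E\Delta$ for fixed $n$.

Let $4g=\mu_k-\mu_{k+1}$. Take $n$ large and then $l$ large. With probability arbitrarily close to one, $\Delta,\Delta^l\le gn$, and both $B$ and $B^l$ lie within $e^{-3gn}\|B\|$ of a single rank-one operator. Then $B\xi$ and $B^l\xi^l$ make angles $O(e^{-2gn})$ with its range. These $k$-vectors represent the two lifted spaces at $\base^n\omega$, so the lifted spaces converge in probability. The map $y\mapsto y_0$ is injective on the limit space, and (iii) follows.
\end{proof}

\begin{remark}
If $\|\p_\omega(I-P)\|\le e^\alpha$ for every $\omega$, then \eqref{eq:J} holds pathwise and $H_\omega=H$. Both theorems then hold over any invertible ergodic Lebesgue base.
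\end{remark}

\section{Random diffeomorphisms and applications}\label{sec:diffeo}

Let $X$ be a closed Riemannian manifold of dimension $d$ with normalised volume $m$. Let $T_\omega$ be i.i.d., with a compactly supported law on the group of $C^\infty$ volume-preserving diffeomorphisms, and let $\p_\omega f=f\circ T_\omega^{-1}$. For a covector $\xi$ at $x$, write $T_*\xi=\xi\circ(D_xT)^{-1}$. Define
\[
\gamma(s)=\lim_{n\to\infty}\frac1{2n}\log\sup_{|\xi|=1}\E\,\big|(T^{(n)}_\omega)_*\xi\big|^{-2s},\qquad \gamma_*=\inf_{s>0}\gamma(s).
\]
The limit exists by submultiplicativity. The system is \emph{coexpanding on average} if $\inf_{|\xi|=1}\E\log|(T^{(n)}_\omega)_*\xi|>0$ for some $n$. By Jensen's inequality and a Taylor expansion in $s$, this is equivalent to $\gamma_*<0$. See \cite{DD25} for examples and for the genericity of this condition. The number $2\gamma_*$ is the counterpart of the locally controlled variance decay rate of \cite{AFOG96,HV05}.

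\begin{theorem}\label{thm:diffeo}
Suppose that $\gamma(s)<\beta<0$. Then Theorem \ref{thm:split} applies with $H=H^{-s}(X)$, suitably normed, and $\D=H^d(X)$. We have $\lambda_1=0$. For $b>\beta$, $f\in H^d$ and $\varphi\in H^s$,
\[
\Big|\int f\cdot\varphi\circ T^{(n)}_\omega\,dm-\sum_{\lambda_i\ge b}\big\langle\p^{(n)}_\omega\pi_i(\omega)f,\varphi\big\rangle\Big|\le C_b(\omega)e^{bn}\|f\|_{H^d}\|\varphi\|_{H^s},
\]
where the brackets denote the distributional pairing. The exponents above $\gamma_*$ and their multiplicities are independent of all choices.
\end{theorem}

\begin{proof}
The symbol computation is that of \cite{DD25,BFP24}. Choose $\gamma(s)<\alpha<\beta$, and define a smooth positive symbol $a$, homogeneous of degree one, by
\[
a(\xi)^{-2s}=\sum_{j<N}e^{-2\alpha j}\,\E\big|(T^{(j)}_\omega)_*\xi\big|^{-2s}.
\]
For large $N$ the sum telescopes to give
\begin{equation}\label{eq:symbol}
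\sup_{\xi\ne0}\E\big[a((T_\omega)_*\xi)/a(\xi)\big]^{-2s}<e^{2\alpha}.
\end{equation}
Let $G$ be a positive invertible self-adjoint pseudodifferential operator with principal symbol $a$, and norm $H$ by $\|G^{-s}f\|_{L^2}$. By the change of variables formula, $G^s\E[\p_\omega^*G^{-2s}\p_\omega]G^s$ is a pseudodifferential operator of order zero whose principal symbol is the expectation in \eqref{eq:symbol}. Its essential norm on $L^2$ is therefore less than $e^{2\alpha}$. So \eqref{eq:ms} holds when $P$ is the spectral projection of $G$ onto a large enough bounded interval.

The expansion is Theorem \ref{thm:split}(ii). Constants are fixed and $L^2$ norms are preserved, so $\lambda_1=0$. For smooth $f$, put
\[
\chi(\omega,f)=\sup_{\varphi\in C^\infty}\limsup_{n\to\infty}\frac1n\log\Big|\int\varphi\,\p^{(n)}_\omega f\,dm\Big| .
\]
The projection $P$ is given by finitely many smooth test functions, so $\max(\chi,\beta)=\max(\lambda,\beta)$ by Theorem \ref{thm:split}(iii). Since $C^\infty$ is dense in $H_\omega$, the $\lambda_i$ are exactly the values of $\chi$ above $\beta$, and $\dim E_i$ is the codimension of $\{\chi<\lambda_i\}$ in $\{\chi\le\lambda_i\}$. This description involves no choices.
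\end{proof}

\subsection{Application to diffusion and to Ulam's method}

When $X$ is a flat torus, let $\Pi_h$ denote Ulam's projection, which averages a function over the cubes of a grid of side $h$.

\begin{theorem}\label{thm:noise}
Suppose that $\gamma_*<0$. Theorem \ref{thm:stab} holds, in $H^{-s}$ for a suitable $s>0$, in each of the following cases:
\begin{itemize}
\item[(i)] $D_\eps=e^{\eps\Delta}$ and $\beta\in(\gamma_*,0)$;
\item[(ii)] $X$ is a flat torus, $D_h=\Pi_h$ and $\beta\in(\gamma_U,0)$, where $\gamma_U<0$ depends only on the law of $T_\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
We verify \eqref{eq:D}. Strong convergence follows from uniform boundedness and convergence on smooth functions, so only the norms need attention.

(i) Choose $s$ with $\gamma(s)<\beta$. The operator $G^{-s}\Delta G^s-\Delta$ has order one. Hence, for $g=G^{-s}f$,
\[
\operatorname{Re}\langle\Delta f,f\rangle_H\le-\|\nabla g\|_{L^2}^2+C\|g\|_{H^1}\|g\|_{L^2}\le C'\|f\|_H^2 .
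\]
Thus $\|e^{\eps\Delta}\|_H\le e^{C'\eps}$, and we may take $\eta=0$.

(ii) Fix $a$ and $G$ so that \eqref{eq:symbol} holds for some $s_0>0$ and $\alpha=-cs_0<0$. By Jensen's inequality it holds, with the same $a$, for every $s\in(0,s_0]$ and $\alpha=-cs$. It suffices to prove that $\|\Pi_h\|_H\le1+Cs^2$ for small $s$, since we can then take $\gamma_U=-cs+Cs^2<0$.

For distinct grid cubes $Q,Q'$ we have
\[
\iint_{Q\times Q'}|x-y|^{-d-1/2}\,dx\,dy\le Ch^{2d}\inf_{Q\times Q'}|x-y|^{-d-1/2}.
\]
Jensen's inequality in the Gagliardo seminorm now shows that $\Pi_h$ is bounded on $H^{1/4}$, uniformly in $h$. By duality and interpolation, $P_s=G^{-s}\Pi_hG^s$ is a uniformly bounded holomorphic family on $L^2$ for $|\operatorname{Re}s|<1/4$. Hence $\|P_s-\Pi_h\|\le C|s|$ for small $s$. As $\Pi_h$ is self-adjoint, $\|P_s-P_s^*\|\le2C|s|$. Finally, a nonzero idempotent satisfies $\|P_s\|^2=1+\|P_s-P_s^*\|^2$.
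\end{proof}

For $z=1$ the perturbed operators map $H^{-s}$ boundedly into $L^2$, and their exceptional exponents are their ordinary $L^2$ Lyapunov exponents above $\beta$. The largest of these is $0$, so Theorem \ref{thm:stab}(i) with $k=2$ gives the following.

\begin{corollary}
The second $L^2$ exponent of $e^{\eps\Delta}\p_\omega$, counted with multiplicity, has upper limit at most $\mu_2$ as $\eps\to0$, for every $\beta\in(\gamma_*,0)$. The same holds for the Ulam cocycle $\Pi_h\p_\omega$, for every $\beta\in(\gamma_U,0)$.
\end{corollary}

Thus small noise and discretisation do not create spuriously slow decay above these thresholds. We do not prove the matching lower bound at $z=1$ in general, and the examples of \cite{GQ21} suggest that it requires a further hypothesis.

\section{Random shear flows and the zero-diffusivity limit}\label{sec:shear}

In this section we obtain full convergence for the advection--diffusion equation driven by a broadband version of Pierrehumbert's flow. Put $\sigma_l=e^{-|l|}(1+|l|)^{-2}$, so that $\sigma*\sigma\le C\sigma$. Let $\zeta_1,\zeta_2,\dots$ be uniform on the unit disc and let $r$ be uniform on $[1,2]$, all independent. With $\zeta_{-l}=\bar\zeta_l$, define
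\[
g(y)=r\sum_{l\ne0}\sigma_l\zeta_le^{ily},\qquad \Gamma=\E\,g(0)^2 .
\]
The law of this real-analytic profile is invariant under translations and under $g\mapsto-g$. Let $g_n$ be independent copies. For $t\in[n,n+1)$ put $\mathbf v=(Ag_n(x_2),0)$ if $n$ is even, and $\mathbf v=(0,Ag_n(x_1))$ if $n$ is odd. On the box $\R^2/(2\pi q\Z)^2$, where $q$ is a positive integer, consider
\begin{equation}\label{eq:AD}
\partial_tu+\mathbf v\cdot\nabla u=\kappa\Delta u,\qquad\kappa\ge0 .
\end{equation}
Let $\p^\kappa_\omega$ be the solution operator over the period $[0,2]$. For $\kappa>0$ this is a compact cocycle on $L^2$, with second exponent $\lambda_2^\kappa$ and Oseledets space $E_2^\kappa$. For $\kappa=0$ we use the same notation for the objects of Theorem \ref{thm:diffeo}, with $s=1/4$. Our main result for \eqref{eq:AD} is:

\begin{theorem}[Zero-diffusivity limit]\label{thm:shear}
There is $A_0$ such that the following hold for every $A\ge A_0$ and every $q\ge q_0(A)$.
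\begin{itemize}
\item[(i)] The noiseless flow has an exceptional exponent
\[
\lambda^0_2=-\frac{\Gamma A^2}{2q^2}+O_A(q^{-3})>\gamma_* .
\]
The space $E_2^0(\omega)\subset H^{-1/4}$ has dimension four and meets $L^2$ only in $0$.
\item[(ii)] As $\kappa\to0$, we have $\lambda_2^\kappa\to\lambda_2^0$. For small $\kappa$ the space $E_2^\kappa$ has dimension four, and $E_2^\kappa\to E_2^0$ in probability in the Grassmannian of $H^{-1/4}$.
\item[(iii)] Let $\kappa\ge0$ be small. Fix a mean-zero $u\in L^2$ with a nonzero Fourier coefficient at some wave vector of length $1/q$. Almost surely there is a nonzero $u_*\in E_2^\kappa(\omega)$ such that $\|(\p^\kappa_\omega)^{(n)}(u-u_*)\|_{H^{-1/4}}$ has exponent less than $\lambda_2^\kappa$.
\end{itemize}
\end{theorem}

The leading term in (i) is the rate predicted by homogenisation for large boxes, as in the globally controlled regime of \cite{HV05}. The proof uses one abstract proposition and two estimates for a single shear. The idea of following the logarithm of the low modes comes from \cite{CC25}. What we add is a comparison of their loss with the contraction of all the other modes, and this comparison forces convergence.

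\subsection{A criterion for a stable eigenmode}

Let $M_\omega$ be an i.i.d.\ cocycle on a Hilbert space $H$. Let $e$ be a unit vector and $\ell=\langle\cdot,e\rangle$. For $\ell(u)\neq0$, write $[u]=u/\ell(u)$ and $X(u)=\log^+|\ell(u)/\ell(M_\omega u)|$. Assume that
\begin{itemize}
\item[(a)] $\|M_\omega\|\le B$ and $\|M_\omega e\|\le1$;
\item[(b)] $\E X(u)^p\le C_p$ for every $p\ge1$ and every $u$ with $\ell(u)\ne0$;
\item[(c)] $\E\|M_\omega w\|^2\le\theta^2\|w\|^2$ whenever $\ell(w)=0$, where $\theta=\frac12e^{-2C_1-4}$.
\end{itemize}
Put $\phi_n(\omega)=[M^{(n)}_{\base^{-n}\omega}e]$ and $c_n(\omega)=\ell(M_\omega\phi_n(\omega))$.

\begin{proposition}\label{prop:mode}
Under (a)--(c), $\phi_n$ converges almost surely to a past-measurable $\phi$ with $M_\omega\phi(\omega)=c(\omega)\phi(\base\omega)$. The number $\lambda=\E\log|c|$ is finite, and:
\begin{itemize}
\item[(i)] $|\lambda-\E\log|c_n||\le C'_pn^{-p}$ for all $p$, with constants depending only on those in (a) and (b).
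\item[(ii)] For each fixed $u\in H$, almost surely
\[
M^{(n)}_\omega u=c(\omega)\cdots c(\base^{n-1}\omega)\big(b(\omega,u)\phi(\base^n\omega)+O(e^{-n/2})\big),
\]
where $b(\omega,u)\neq0$ if $\ell(u)\ne0$. Also $\log\|\phi(\base^n\omega)\|=o(n)$.
\item[(iii)] If $M^t_\omega\to M_\omega$ strongly and all $M^t$ satisfy (a)--(c) with the same constants, then $\lambda^t\to\lambda$, and $\phi^t\to\phi$ in probability.
\end{itemize}
\end{proposition}

\begin{proof}
Every plane in $H$ has an orthonormal basis $w,u'$ with $\ell(w)=0$. By (a), (c) and the Cauchy--Schwarz inequality, $\E\|M_\omega w\wedge M_\omega u'\|\le2\theta$.

Let $u,\tilde u$ be past-measurable with $\ell(u)=\ell(\tilde u)=1$. Let $\rho_n$ be the factor by which $M^{(n)}_\omega$ multiplies $\|u\wedge\tilde u\|$. Then $\E\rho_n\le(2\theta)^n$. By (b),
\[
-\log|\ell(M^{(n)}_\omega u)|\le C_1n+N_n ,
\]
where $N_n$ is a martingale whose increments have bounded moments of every order. The same holds for $\tilde u$ with a martingale $\tilde N_n$. For any vectors $x,y$ we have $\|[x]-[y]\|\le\|x\wedge y\|/|\ell(x)\ell(y)|$. By the choice of $\theta$,
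\begin{equation}\label{eq:forget}
\big\|[M^{(n)}_\omega u]-[M^{(n)}_\omega\tilde u]\big\|\le\|u\wedge\tilde u\|\,e^{-n+Y_n},
\end{equation}
where
\[
Y_n=\big(\log(\rho_n/(2\theta)^n)-n\big)_++(N_n-n)_++(\tilde N_n-n)_+ .
\]
The inequalities of Markov and Burkholder give $\E Y_n^2=O(n^{-p})$ for every $p$.

Apply \eqref{eq:forget} from time $-n$ with $u=e$ and $\tilde u=[M_{\base^{-n-1}\omega}e]$. By (a) and (b), $\log\|\tilde u\|$ has bounded moments of every order. Summing over $n$ shows that $\phi_n\to\phi$, and that
\begin{equation}\label{eq:tail}
\|\phi-\phi_n\|\le Ce^{-n/2+Z_n},\qquad Z_n\ge0,\quad \E Z_n^2=O(n^{-p}).
\end{equation}
In particular $\log\|\phi_n\|$ and $\log\|\phi\|$ are bounded in $L^2(\mathbb P)$. Passing to the limit in $M_\omega\phi_n(\omega)=c_n(\omega)\phi_{n+1}(\base\omega)$ gives equivariance. By (a) and (b), $\log|c_n|$ and $\log|c|$ are also bounded in $L^2(\mathbb P)$. Moreover
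\[
\big|\log|c|-\log|c_n|\big|\le\log\big(1+B\|\phi-\phi_n\|e^{X(\phi)+X(\phi_n)}\big).
\]
Together with \eqref{eq:tail} and (b), this proves (i).

For (ii), integrability gives $\log\|\phi(\base^n\omega)\|=o(n)$ and $\log|c(\base^n\omega)|=o(n)$. Suppose first that $\ell(u)=1$, and apply \eqref{eq:forget} with $\tilde u=\phi(\omega)$. Then $[M^{(n)}_\omega u]-\phi(\base^n\omega)=O(e^{-n+o(n)})$. Consecutive terms of the sequence $\ell(M^{(n)}_\omega u)/\ell(M^{(n)}_\omega\phi)$ therefore have ratio $1+O(e^{-n+o(n)})$. So the sequence converges at that rate to some $b\ne0$. The general case follows by linearity.

For (iii), fix $n$. Then $\phi^t_n\to\phi_n$ and $c^t_n\to c_n\neq0$ almost surely, and $\log|c_n^t|$ is uniformly integrable. The bounds in (i) and \eqref{eq:tail} are uniform in $t$, so we may let $n\to\infty$.
\end{proof}

\subsection{Estimates for a single shear}

For $k\in[-\frac12,\frac12]^2$, equation \eqref{eq:AD} preserves the \emph{sector} of functions $\sum_{m\in\Z^2}u_me^{i(k+m)\cdot x}$. Functions on the box split into the finitely many sectors with $k\in q^{-1}\Z^2$ modulo $\Z^2$. In a sector let $e=e^{ik\cdot x}$, $\ell(u)=u_0$, and
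\[
\|u\|^2=\sum_mV(m)|u_m|^2,\qquad V(0)=1,\quad V(m)=\big(A^{1/2}|m_1|+|m_2|\big)^{-1/2}\ \ (m\ne0).
\]
This norm is equivalent to that of $H^{-1/4}$. Put $V'(m_1,m_2)=V(m_2,m_1)$. Write the period map as $M=M_vM_h$. We state our estimates for the horizontal step $M_h$; those for $M_v$ follow by exchanging the coordinates. Constants do not depend on $A,k,\kappa$ unless indicated.

Let $W',W$ be independent Brownian motions of variance $2\kappa t$, and put $g_W(y)=\int_0^1g(y+W_t)\,dt$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
M_hu(x)=\E_{W',W}\,u\big(x_1-Ag_W(x_2)+W'_1,\;x_2+W_1\big).
\end{equation}
The profiles $g_W$ are uniformly smooth. So $M_h$ is bounded on $H^{-1/4}$ by a constant depending only on $A$, and it is strongly continuous at $\kappa=0$. It is also a contraction of $L^2$. As $V\le1$, condition (a) holds.

\begin{lemma}\label{lem:low}
Condition (b) holds with absolute constants $C_p$ whenever $A|k|\le1$ and $\kappa\le1$.
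\end{lemma}

\begin{proof}
It suffices to treat $M_h$, because the loss $X$ over a period is at most the sum of the losses over its two independent steps. Only the coefficients $u_l:=u_{(0,l)}$ affect $\ell(M_hu)$. Put
\[
a=Ak_1,\qquad \kappa_l=\kappa l(l+2k_2)\ge0,\qquad d_l=\int_0^1e^{-\kappa_lt}\,dt .
\]
Fix the $\zeta_l$ and regard $f(r)=e^{\kappa|k|^2}\ell(M_hu)$ as a function of complex $r$. Expand it in the Duhamel series. The term of order $n$ sums over paths of $n$ jumps from $l$ to $0$. Each path carries the integral over a simplex of a product of damping factors. Keeping only the factor $e^{-\kappa_lt}$ from the first holding time bounds this integral by $d_l/(n-1)!$, with equality when $n=1$. Since $\sigma^{*n}\le C^n\sigma$, we obtain
\[
f(r)=u_0+rZ+\rho(r),\qquad Z=-ia\sum_{l\ne0}\sigma_l\zeta_{-l}d_lu_l,\qquad\rho(r)=\sum_l\rho_l(r)u_l ,
\]
where $\rho_l$ vanishes to second order at $0$ and $|\rho_l(r)|\le Ca^2\sigma_ld_l$ for $|r|\le20$.

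Let $b^2=a^2\sum_{l\ne0}\sigma_l^2d_l^2|u_l|^2$. Translating the profile by $t$ multiplies $\rho_l$ by $e^{-ilt}$ and preserves its law. So the $\rho_l(r)$ are orthogonal in $L^2(\mathbb P)$, and Cauchy's formula gives
\[
\E\sup_{|r|\le10}|\rho(r)|^2\le C(|u_0|^2+b^2).
\]
Also $\E|Z|^2=b^2/2$, so $\operatorname{Re}Z$ or $\operatorname{Im}Z$ has variance at least $b^2/4$. Each is a linear functional of independent log-concave variables, and hence is log-concave. The density of a real log-concave variable is at most an absolute constant divided by its standard deviation. Thus $\mathbb P(|Z|\le tb)\le Ct$ when $b>0$.

Put $Q=\max(|u_0|,|Z|)$, and interpret $b/|Z|$ as $0$ if $b=0$. Then
\[
D:=\log\frac{\sup_{|r|\le10}|f|}{Q}\le\log\Big(11+\frac{\sup_{|r|\le10}|\rho|}{|u_0|+b}\Big(1+\frac b{|Z|}\Big)\Big).
\]
By the two preceding estimates, every moment of $D$ is bounded by an absolute constant. Since $f(0)=u_0$ and $f'(0)=Z$, there is $r_0$ with $|r_0|\le1$ and $|f(r_0)|\ge Q$. The function $D+\log(Q/|f|)$ is nonnegative and superharmonic on $|r|<10$, and it is at most $D$ at $r_0$. Lemma \ref{lem:harnack} gives
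\[
\int_1^2\big(\log^+(|u_0|/|f(r)|)\big)^p\,dr\le C_pD^p .
\]
Averaging over the $\zeta_l$ completes the proof.
\end{proof}

We next estimate the other modes. Let $\nu_a(j)$ be the mean, over $g$ and $W$, of the squared modulus of the $j$th Fourier coefficient of $e^{-iag_W}$. This is a symmetric probability distribution on $\Z$. Define a Markov kernel by $p(m,m+(0,j))=\nu_a(j)$ with $a=A(k_1+m_1)$. Translation invariance makes the contributions of distinct input modes orthogonal. Applying Jensen's inequality in \eqref{eq:FK} then gives
\begin{equation}\label{eq:chain}
\E|(M_hu)_{m'}|^2\le\sum_mp(m,m')|u_m|^2 .
\end{equation}

\begin{lemma}\label{lem:high}
There is an absolute constant $C_0\ge1$ such that, for $A\ge2$, $\kappa\le\kappa_0(A)$, all $k$ and all $m\ne0$,
\begin{gather*}
\sum_{m'\ne0}p(m,m')V'(m')\le C_0A^{-1/4}V(m),\\
p(m,0)\le\min\big\{\tfrac12,\;C_0\min(1,A^2k_1^2)V(m)\big\}.
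\end{gather*}
\end{lemma}

\begin{proof}
Condition on $W$, and write $\nu$ for the conditional version of $\nu_a$. Parseval's identity gives
\begin{equation}\label{eq:nu1}
\sum_jj^2\nu(j)\le Ca^2 .
\end{equation}
Call $W$ good if $|\int_0^1e^{iW_t}dt|\ge\frac12$. Bad paths have probability tending to $0$ with $\kappa$. Each shear in \eqref{eq:FK} is bounded on $H^{-1/4}$, so for $\kappa\le\kappa_0(A)$ bad paths contribute at most $A^{-1/4}V(m)$ to $\sum_{m'}p(m,m')V'(m')$.

Suppose that $W$ is good. By stationarity, $\nu(j)$ is the $j$th Fourier coefficient of $y\mapsto\E e^{-ia(g_W(y)-g_W(0))}$. The Fourier transform of the uniform measure on a disc decays with power $3/2$. Integrating over $\zeta_1$ alone therefore bounds this function by $C(1+|ay|)^{-3/2}$ on $[-\pi,\pi]$. Integration, and then interpolation with \eqref{eq:nu1}, give
\begin{equation}\label{eq:nu2}
\nu(j)\le C|a|^{-1},\qquad \nu(j)\le C|a|^{-1/4}|j|^{-1/2}\quad(j\ne0).
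\end{equation}
We claim that
\begin{equation}\label{eq:nu3}
\sum_{n\ne0}\nu(n-m_2)|n|^{-1/2}\le C(|a|+|m_2|)^{-1/2}.
\end{equation}
This is immediate if $a=0$. Otherwise, by \eqref{eq:nu2}, a set of indices $n$ of total probability at most $\tau$ contributes at most $CT^{1/2}/|a|+\tau T^{-1/2}$ for any $T>0$. Taking $T=\tau|a|$ gives $C(\tau/|a|)^{1/2}$. If $|a|\ge|m_2|$, use $\tau=1$. If $|a|<|m_2|$, the indices with $|n|\ge|m_2|/2$ contribute at most $C|m_2|^{-1/2}$, and for the others \eqref{eq:nu1} allows $\tau=Ca^2/m_2^2$. This proves \eqref{eq:nu3}.

Now $|a|\ge A|m_1|/2$, and $V'(m_1,n)\le A^{-1/4}|n|^{-1/2}$ for $n\ne0$. So by \eqref{eq:nu3} the targets $m'=(m_1,n)$ with $n\neq0$ contribute at most $CA^{-1/4}V(m)$. The only other nonzero target is $(m_1,0)$ with $m_1\ne0$. Its contribution divided by $V(m)$ is at most
\[
\nu(-m_2)\,|m_1|^{-1/2}\big(A^{1/4}|m_1|^{1/2}+|m_2|^{1/2}\big)\le CA^{-1/4},
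\]
by \eqref{eq:nu2}. This proves the first bound.

Finally, $p(m,0)=0$ unless $m_1=0$. In that case $a=Ak_1$, $V(m)=|m_2|^{-1/2}$, and $p(m,0)=\nu_a(-m_2)\le\frac12$ by symmetry. If $|a|\le1$, use \eqref{eq:nu1}, which holds for every $W$. If $|a|>1$, use \eqref{eq:nu2} and the estimate for bad paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shear}]
Throughout, $A$ is large and $\kappa\le\kappa_0(A)$.

\emph{Sectors with small $k$.} Suppose that $A|k|\le A^{-1/8}$. By \eqref{eq:chain} and Lemma \ref{lem:high}, the step $M_h$ reduces the mean squared norm of a vector in $\ker\ell$ by a factor $2C_0A^{-1/4}$, when passing from the weight $V$ to $V'$. The step $M_v$, passing from $V'$ back to $V$, does not increase the mean squared norm of any vector. The constant $C_1$ in Lemma \ref{lem:low} does not depend on $A$, so (c) holds for large $A$. Proposition \ref{prop:mode} now gives an exponent $\lambda(k,\kappa)$ and a mode $\phi_{k,\kappa}$, both continuous at $\kappa=0$.

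To compute $\lambda(k,0)$, put $\eps=A|k|$. For $\kappa=0$ the operator $M$ is unitary on $L^2$, and $Me=e\cdot e^{i\psi}$ with $|\psi|\le C\eps$ and $\psi$ of spatial mean zero. Hence
\[
\|M^{(n)}e-e\|_{L^2}\le Cn\eps,\qquad \ell(Me)=1+O(\eps^2),
\]
and $|\ell(Mw)|\le C\eps\|w\|_{L^2}$ for $w\in\ker\ell$. When $n\eps$ is small, it follows that $c_n=1+O(n\eps^2)$. The operator $\E M$ is diagonal in the Fourier basis, and $\phi_n$ is independent of $M$. Therefore
\[
\E c_n=\E e^{-iAk_1g(0)}\;\E e^{-iAk_2g(0)}=1-\tfrac12\Gamma\eps^2+O(\eps^4),
\]
and so $\E\log|c_n|=-\frac12\Gamma\eps^2+O(n^2\eps^4)$. Take $n=\lceil\eps^{-1/2}\rceil$ and $p=6$ in Proposition \ref{prop:mode}(i). This gives
\begin{equation}\label{eq:hom}
\lambda(k,0)=-\tfrac12\Gamma A^2|k|^2+O_A(|k|^3).
\end{equation}
Fix $k_0=k_0(A)\le A^{-9/8}$ such that $\lambda(k,0)\le-\frac38\Gamma A^2|k|^2$ for $|k|\le k_0$. In the sector $k=0$, mean-zero vectors remain in $\ker\ell$, so they have exponent at most $\log\theta$.

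\emph{Sectors with $|k|\ge k_0$.} Put $U(0)=1$ and $U(m)=\min(\frac34,\frac32C_0V(m))$ for $m\ne0$, and define $U'$ from $V'$ in the same way. For $m\ne0$, Lemma \ref{lem:high} gives $p(m,0)\le\frac23U(m)$. Hence, for large $A$,
\[
\sum_{m'}p(m,m')U'(m')\le\tfrac34U(m)\qquad(m\neq0).
\]
For $m=0$ the sum is at most $1-\frac14(1-\nu_{Ak_1}(0))$. Over a full period, the mean of $\sum U(m)|u_m|^2$ is therefore multiplied by at most
\[
1-\tfrac14\big(1-\nu_{Ak_1}(0)\,\nu_{Ak_2}(0)\big).
\]
The number $\nu_a(0)$ is continuous in $(a,\kappa)$, and it is less than $1$ when $\kappa=0$ and $a\ne0$. After decreasing $\kappa_0(A)$, the factor is thus bounded away from $1$. By the Borel--Cantelli lemma, each fixed vector in these sectors has exponent at most $-\delta(A)<0$.

\emph{The threshold.} A horizontal shear sends the covector $\xi$ to $\xi'=(\xi_1,\xi_2-A\xi_1g'(x_2))$. The random variable $g'(x_2)$ is bounded and has a bounded density. So $\E|\xi_2'|^{-1/2}\le C(A|\xi_1|+|\xi_2|)^{-1/2}$. Extending $V$ and $V'$ homogeneously, we get $\E V'(\xi')\le CA^{-1/4}V(\xi)$. Hence $\gamma(1/4)\le-1$ for large $A$.

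\emph{Conclusion.} The four sectors with $|k|=1/q$ have a common exponent $\lambda^\kappa$. Indeed, complex conjugation exchanges $k$ and $-k$. Swapping the coordinates and shifting time by one exchanges $(1/q,0)$ and $(0,1/q)$; the extra step leaves $\ell\neq0$ almost surely, so Proposition \ref{prop:mode}(ii) applies.

Every other nonzero sector has $|k|^2\ge2/q^2$. Take $q$ large and then $\kappa$ small. By \eqref{eq:hom}, continuity at $\kappa=0$ and the bounds above, $\lambda^\kappa>\gamma(1/4)$, and all mean-zero vectors in the other sectors have exponents at most $\lambda^\kappa-\delta'$ for some $\delta'\in(0,\frac12)$. In each of the four leading sectors, Proposition \ref{prop:mode}(ii) shows that $e$ has exponent $\lambda^\kappa$. It also shows that each Fourier mode, after subtracting a random multiple of $e$, has exponent at most $\lambda^\kappa-\frac12$.

Trigonometric polynomials are dense in $H_\omega$ and in $L^2$, and the slow Oseledets spaces are closed. For $\kappa>0$, parabolic smoothing makes the exponents in $L^2$ and $H^{-1/4}$ equal. It follows that $\lambda_2^\kappa=\lambda^\kappa$, with multiplicity four.

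Now compare Proposition \ref{prop:mode}(ii) with the Oseledets expansion of $e$. We find that the distance from $\phi_{k,\kappa}(\base^n\omega)$ to $E_2^\kappa(\base^n\omega)$ tends to zero. By invariance of $\mathbb P$ this distance vanishes, so the four modes span $E_2^\kappa$. Parts (ii) and (iii) of the theorem follow from Proposition \ref{prop:mode}, and the formula in (i) is \eqref{eq:hom}.

It remains to show that $E_2^0\cap L^2=\{0\}$. The modes lie in distinct sectors, so it suffices to consider one of them. The event $\{\phi_{k,0}\in L^2\}$ is invariant. On it, unitarity and $\lambda^0<0$ give $\|\phi_{k,0}(\base^n\omega)\|_{L^2}\to\infty$. By Poincar\'e recurrence the event is null.
\end{proof}

We finish by returning to the Batchelor scale and to escape rates.

\begin{corollary}
In the setting of Theorem \ref{thm:shear}, let $\kappa>0$ be small and let $u$ solve \eqref{eq:AD} with $u(0)=\cos(x_1/q)$. Almost surely,
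\[
\lim_{T\to\infty}\frac1T\int_0^T\kappa\,\frac{\|\nabla u\|_{L^2}^2}{\|u\|_{L^2}^2}\,dt=-\tfrac12\lambda_2^\kappa .
\]
Moreover, uniformly distributed diffusing particles escape from each of the two families of sets $\{\pm u(2n)>0\}$ at a rate of at most $-\lambda_2^\kappa$ per period. Both quantities have finite positive limits as $\kappa\to0$, determined by $\lambda_2^0$.
\end{corollary}

\begin{proof}
The first statement follows from the energy identity. The second is the argument of \cite{FS11}. Let $f_n=u(2n)$. Positivity of the operators gives $f_{n+1}^+\le\mathbf 1_{\{f_{n+1}>0\}}\p^\kappa_{\base^n\omega}f_n^+$. Iterating from $f_0^+\le\mathbf 1_{\{f_0>0\}}$, the mass that survives for $n$ periods is at least $\int f_n^+\,dm=\frac12\|f_n\|_{L^1}$. The norm $\|f_n\|_{L^1}$ dominates the Fourier coefficient of $f_n$ at $(1/q,0)$, which decays at the rate $\lambda_2^\kappa$. The same reasoning applies to $-u$.
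\end{proof}

\begin{remark}
Large $A$ makes the contraction in Lemma \ref{lem:high} stronger than the loss in Lemma \ref{lem:low}. Large $q$ places the slowest modes in sectors where both lemmas apply. We do not know whether $\lambda_2^\kappa$ converges when the noiseless system has no negative exponent above $\gamma_*$.
\end{remark}

\appendix
\section{Superharmonic functions}

The following standard consequence of Harnack's inequality enters the proofs of Theorem \ref{thm:stab} and Lemma \ref{lem:low}.

\begin{lemma}\label{lem:harnack}
Let $U\subset\mathbb C$ be open and connected, let $K\subset U$ be compact, let $I\subset U$ be a compact line segment, and let $1\le p<\infty$. There is a constant $C$ such that $\|v\|_{L^p(I)}\le Cv(z_0)$ for every $z_0\in K$ and every nonnegative superharmonic function $v$ on $U$.
\end{lemma}

\begin{proof}
We may assume that $v(z_0)<\infty$ and, after shrinking $U$, that $U$ is bounded with smooth boundary. Let $\mathcal G$ be its Green function. The Riesz decomposition gives $v=h+\int\mathcal G(\cdot,w)\,d\nu(w)$, with $h\ge0$ harmonic and $\nu\ge0$. Harnack's inequality deals with $h$. By Minkowski's inequality, it remains to show that $\|\mathcal G(\cdot,w)\|_{L^p(I)}\le C\mathcal G(z_0,w)$ uniformly in $w$.

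Choose a connected open neighbourhood $U'$ of $I\cup K$ with compact closure in $U$. For $w\in U'$, the left side is bounded because the singularity is logarithmic, and $\mathcal G(z_0,w)$ is bounded below. For $w\notin U'$, the function $\mathcal G(\cdot,w)$ is positive and harmonic on $U'$, and Harnack's inequality applies again.
\end{proof}

\end{document}
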